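\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sep}{\mathrm s}
\newcommand{\bA}{\mathbb A}
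\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sG}{\mathscr G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[The Hasse principle for non-commutative group schemes]{On the Hasse principle and weak approximation for non-commutative finite group schemes over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finite group scheme over a global function field $K$. For commutative $M$, Gonz\'alez-Avil\'es and Tan expressed the kernel of the localization map on $H^1(K,M)$ in terms of Galois cohomology. We do the same for the closure of its image and for the Hasse principle in degree two, when $M$ is any group scheme of height one or, more generally, is connected and of height one modulo a solvable normal subgroup. There is no restriction on the Lie algebra or on the characteristic. We also show that localization at any single prime has dense image for every connected $M$ defined over the field of constants, whatever its height.
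\end{abstract}
\maketitle

\section{Statement of the main theorem}

Let $K$ be a global function field of characteristic $p$ with field of constants $k$. For any field $F$ we fix a separable closure $F^{\sep}$ and put $G_F=\Gal(F^{\sep}/F)$. If $v$ is a prime of $K$, we abbreviate $G_{K_v}$ to $G_v$. Let $M$ be a finite $K$-group scheme, not necessarily commutative, and consider the localization map
\begin{equation}\label{loc}
H^1(K,M)\to\prod_{\text{all }v}H^1(K_v,M)
\end{equation}
in fppf cohomology. Gonz\'alez-Avil\'es and Tan \cite{GT} proved that, for commutative $M$, its kernel depends only on the $G_K$-module $M(K^{\sep})$. Commutativity is not needed for this; see \cite{CGP}, Lemma C.4.1 and Example C.4.3.

Two local-global questions remain: the image of \eqref{loc}, and the Hasse principle in degree two, that is, for gerbes. For commutative $M$, Poitou--Tate duality \cite{GA,CesPT} reduces both to the theorem of \cite{GT} for the Cartier dual $M^*$; compare \cite{GT}, \S4. For non-commutative $M$ they are questions about homogeneous spaces with stabilizer $M$. Borovoi's theorem on such spaces over number fields \cite{Bor} has been carried over to $K$ by Demarche and Harari \cite{DH} for reductive stabilizers, and by Donlagi\'c \cite{Don2} for smooth connected ones. These results do not apply to a non-trivial finite $M$. Nor can one rely on rationality. Although $M\backslash\GL_m$ is retract rational for several families of connected $M$ \cite{Ot}, it need not even be separably unirational \cite{EV}. In this paper we answer both questions for a class of connected group schemes which includes those attached to all restricted Lie algebras.

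Let $\sX$ be a {\it finite gerbe} over $K$, i.e., an fppf gerbe whose automorphism groups are finite group schemes. We write $\sX(F)$ for the set of isomorphism classes of its $F$-points, so that $BM(F)=H^1(F,M)$. Fix a presentation $\sX=[X/\GL_m]$, where $X$ is a homogeneous space of $\GL_m$, and give $\sX(K_v)=X(K_v)/\GL_m(K_v)$ the quotient topology. For $\sX=BM$ this is the usual topology on $H^1(K_v,M)$ \cite{CesTop}. Recall that a group scheme has {\it height $\leq1$} if it is killed by Frobenius. We consider the following condition.
\begin{enumerate}
\item[(H)] For some $x\in\sX(K^{\sep})$, the group scheme $\Aut(x)$ is connected and has a solvable normal subgroup with quotient of height $\leq 1$.
\end{enumerate}

In Section 2 we attach to a gerbe satisfying (H) a family of {\it Cartan subgerbes}, parametrized by an open subset of an affine space. The characters of the generic member form a finite Galois module $\Lambda$. Let $\Gamma$ be the image of the Galois group in $\Aut(\Lambda)$ and set
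$$
\Sha^1_{\rm cyc}(\Gamma,\Lambda)=\Ker\Big[H^1(\Gamma,\Lambda)\to\prod_{\gamma\in\Gamma}H^1(\langle\gamma\rangle,\Lambda)\Big].
$$
If $\sX$ is banded by a commutative $M$, then $\Lambda=M^*(K^{\sep})$. In general $\Gamma$ plays the role of a Weyl group; compare \cite{BFS}.

Put $L=K^{1/p}$. For a $K$-algebra $R$, let $R^\flat$ be the ring $R\otimes_KL$, made into a $K$-algebra by $a\mapsto 1\otimes a^{1/p}$. Define a smooth $K$-variety $X^\flat$ by $X^\flat(R)=X(R^\flat)$. Up to the isomorphism $K^p\simeq K$, it is the Weil restriction $R_{K/K^p}X$. The $p$-th power map $R^\flat\to R$ induces a morphism $X^\flat\to X$, which is bijective on $K$-points and a homeomorphism on $K_v$-points. A class in $\Br X^\flat$ can therefore be evaluated on $X(K_v)$.

\begin{theorem}
Let $\sX$ be a finite gerbe over a global function field $K$.
\begin{enumerate}
\item[(a)] Let $x\in\sX(K)$ and $M=\Aut(x)$. For every prime $v$, the fibre through $x$ of $\sX(K)\to\sX(K_v)$ is canonically identified with
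$$
\Ker\big[H^1(G_K,M(K^{\sep}))\to H^1(G_v,M(K^{\sep}))\big].
$$
\item[(b)] Assume that $\sX$ satisfies {\rm(H)}. There exist a subgroup $B$ of $\Sha^1_{\rm cyc}(\Gamma,\Lambda)$ and a homomorphism $B\to\Br X^\flat$, $c\mapsto\beta_c$, with the following properties. The evaluation of $\beta_c$ on $X(K_v)$ factors through $\sX(K_v)$, and is identically zero for almost all $v$. The closure of $\sX(K)$ in $\prod_{{\rm all}\ v}\sX(K_v)$ is
$$
\Big\{(x_v)\colon\sum_{{\rm all}\ v}\inv_v\beta_c(x_v)=0\ \text{ for every }c\in B\Big\}.
$$
In particular, $\sX$ has a $K$-point exactly when this set is nonempty.
\item[(c)] Let $M$ be a finite connected $k$-group scheme, of any height. For every prime $v$, the map $H^1(K,M)\to H^1(K_v,M)$ is injective with dense image. If $BM$ satisfies {\rm(H)}, then \eqref{loc} has dense image.
\end{enumerate}
\end{theorem}

Part (a) is the theorem of \cite{GT} in the known form recalled above. Parts (b) and (c) are the new results. Part (b) says that the Brauer--Manin obstruction on $R_{K/K^p}X$ is the only obstruction to the Hasse principle and to weak approximation for $X$, and that it comes from the cohomology of a finite Galois module. For example, both principles hold for every gerbe of height one whose Lie algebra has toral rank at most $2$. We have not been able to remove (H) from (b).

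The proof of (b) uses no classification of Lie algebras. The points of a gerbe of height one are connections with vanishing $p$-curvature. The connections with arbitrary $p$-curvature form an affine space, and a general one lies in the Cartan subgerbe determined by its own $p$-curvature. Along a general line this family of subgerbes has no degenerate member, so that Harari's fibration method \cite{Har} can be adapted to it. Cartan subgerbes replace the maximal tori used for reductive groups, as in \cite{BorH2}. The use of the $p$-curvature to abelianize a connection is familiar from \cite{BB}.

Section 2 contains the proof, Section 3 gives applications, and Section 4 states what is left open.

\section{Proof of the main theorem}

Part (a) takes a few lines. Since $K_v/K$ is separable, $I(K_v^{\sep})=I(K^{\sep})$ for every finite $K$-scheme $I$. Thus an $M$-torsor with a $K_v$-point has a $K^{\sep}$-point. The torsors with a $K^{\sep}$-point are classified by $H^1(G_K,M(K^{\sep}))$, and similarly over $K_v$. As $\sX\simeq BM$, this proves (a).

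Varieties will be geometrically integral, and $A(p)$ denotes the $p$-primary torsion of an abelian group $A$. A Brauer class on a $K$-variety $V$ {\it vanishes almost everywhere} if it is zero on all of $V(K_v)$ for almost all $v$. We freely use three standard facts about $K_v$-points: smooth morphisms induce open maps, the points of a dense open subset of a smooth variety are dense, and the evaluation of a Brauer class is locally constant. The Lang--Weil estimates and Hensel's lemma give a fourth.
\begin{enumerate}
\item[(LW)] Let $W\to T$ be a smooth surjective morphism of $K$-varieties with geometrically integral fibres. Fix a model of $T$ and finitely many classes in $\Br W$. For almost all $v$, every $\cO_v$-point of $T$ lifts to a $K_v$-point of $W$ at which these classes vanish.
\end{enumerate}
We fix $t\in K\setminus K^p$.

We begin with three general lemmas. The first is the $p$-primary analogue of \cite{Har}, Th\'eor\`eme 2.1.1; for classes of order prime to $p$, see \cite{LA}. Its proof uses the logarithmic filtration of Kato \cite{Kato}.

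\begin{lemma}\label{l:harari}
Let $W$ be a smooth $K$-variety and let $V$ be a dense open subset of $W\times\bP^j$, where $j\geq0$. If $\alpha\in\Br(V)(p)$ vanishes almost everywhere, then it comes from a unique class in $\Br W$, and that class vanishes almost everywhere.
\end{lemma}

\begin{proof}
Since $\Br(W\times\bP^j)=\Br W$, we may assume that $j=0$. Only the existence needs proof. By purity \cite{CesPur}, it suffices to show that $\alpha\in\Br\cO$ for the local ring $\cO$ of each point of codimension one. Suppose that $\alpha\notin\Br\cO$. Replacing $\alpha$ by a multiple, we may assume that $p\alpha\in\Br\cO$. This group is $p$-divisible \cite{KOS}, so $\alpha=\alpha'+\alpha''$ with $p\alpha'=0$ and $\alpha''\in\Br\cO$.

The rule $a\,db/b\mapsto[a,b)$ maps $\Omega^1_{K(W)/k}$ onto the $p$-torsion of $\Br K(W)$, and kills exact forms and the forms $(a^p-a)\,db/b$; see \cite{GS}, \S9.2. It takes regular forms to regular classes, compatibly with pull-back \cite{KOS}. Over $\kappa((u))$, with $\kappa$ finite, the class of $\omega$ vanishes exactly when $\Tr_{\kappa/\bF_p}\Res\omega=0$.

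Let $C$ be the smooth projective curve with function field $K$. Spread out a neighbourhood of the given point to an affine scheme $\mathcal W$, smooth over $C$, with \'etale coordinates $u,x_1,\dots,x_d$ over $k$, such that $\Delta=\{u=0\}$ is the closure of the point. We may assume that $(\mathcal W\setminus\Delta)_K\subseteq V$, that $\alpha''\in\Br\mathcal W$, and that $\alpha'$ is the class of
$$
\omega=u^{-n}(\eta+a\,du/u),\qquad\eta=\textstyle\sum_i\eta_i\,dx_i,
$$
with $a$ and the $\eta_i$ regular. Choose $n\geq0$ as small as possible, allowing $\mathcal W$ to shrink. A bar will denote restriction to $\Delta$.

Call a closed point $z\in\Delta$ {\it admissible} if its residue field $\kappa$ equals that of its image $v\in C$, and $\alpha$ vanishes on $V(K_v)$. By the Lang--Weil estimates, the admissible points have Dirichlet density one. For such a $z$, consider the arcs through $z$ given by
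$$
x=x(z)+\xi_1u+\xi_2u^2+\cdots,\qquad\xi_i\in\kappa^d.
$$
If $\xi_1$ avoids a certain affine hyperplane, the arc is unramified over $C$, so that it is an $\cO_v$-point of $\mathcal W$. The class $\alpha''$ vanishes there. Hence the residue $r(\xi)$ of $\omega$ along the arc has trace zero. We contradict this in each of three cases.

Suppose that $n=0$. Then $r(\xi)=a(z)$. Since $\alpha'\notin\Br\cO$, the function $\bar a$ is not of the form $b^p-b$ in $k(\Delta)$. Chebotarev's theorem gives an admissible $z$ with $\Tr a(z)\neq0$.

Suppose that $n>0$ and that $\lambda=n\bar\eta+d\bar a$ is nonzero. Then $r(\xi)$ is the sum of $\lambda_z(\xi_n)$ and a function of $\xi_1,\dots,\xi_{n-1}$. Choose an admissible $z$ with $\lambda_z\neq0$ and $|\kappa|>4$. Then $\Tr r(\xi)\neq0$ for at least half of all $(\xi_1,\dots,\xi_n)$, whereas the hyperplane excludes less than a quarter.

Suppose finally that $n>0$ and $\lambda=0$. If $p\nmid n$, adding $d(au^{-n}/n)$ to $\omega$ would lower $n$. So $p\mid n$ and $d\bar a=0$, whence $\bar a$ is a $p$-th power. If $\bar\eta$ were closed, Cartier's theorem would express it as the sum of an exact form and of forms $b^p\,dy/y$, and the relations above would again lower $n$. Thus $d\bar\eta\neq0$. Choose an admissible $z$ with $(d\bar\eta)_z\neq0$ and $|\kappa|>4$. If $n>2$, then $r(\xi)$ is an affine function of $\xi_{n-1}$ with linear part
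$$
(d\bar\eta)_z(\xi_{n-1},\xi_1)+\ell(\xi_{n-1}),
$$
where $\ell$ is a fixed linear form. This linear part is nonzero when $\xi_1$ avoids a second hyperplane, and we can then make the trace nonzero. If $n=p=2$, then $r(\xi)$ is a polynomial of degree $2$ in $\xi_1$ with polar form $(d\bar\eta)_z$. Its trace is a nonzero function of degree $2$ on the $\bF_2$-vector space $\kappa^d$. It is therefore nonzero on at least a quarter of $\kappa^d$, which is more than the hyperplane excludes.
\end{proof}

\begin{lemma}\label{l:vertical}
Let $F$ be a finitely generated field of characteristic $p$ and let $s$ be the coordinate on $\bP^1=\bP^1_F$. Let $f\colon W\to\bP^1$ be smooth and surjective with geometrically integral fibres, and let $\Sigma\subset\bA^1$ be a finite set of closed points containing $0$. Let $\alpha\in\Br(W\setminus f^{-1}\Sigma)(p)$, and assume that ${\rm pr}_1^*\alpha-{\rm pr}_2^*\alpha$ extends to $W\times_{\bP^1}W$. Then there is a unique pair
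$$
\chi\in H^1(G_F,\bQ_p/\bZ_p),\qquad\delta\in\Br(\bP^1\setminus\Sigma)(p)
$$
such that $\delta(\infty)=0$ and $\alpha-f^*(\delta+(\chi,s))$ extends to $f^{-1}(\bA^1)$.
\end{lemma}

\begin{proof}
Let $W^{[i]}$ be the $(i+1)$-fold fibre power of $W$ over $\bP^1$, and write $H^j_\Sigma$ for \'etale cohomology with coefficients in $\Gm$ and supports over $\Sigma$. Since $f$ has sections \'etale-locally, there is a spectral sequence
$$
E_1^{i,j}=H^j_\Sigma(W^{[i]})\Rightarrow H^{i+j}_\Sigma(\bP^1).
$$
On a regular integral scheme, restriction to a dense open subset is surjective on $\Pic$ and injective on $\Br$. Hence the rows $j=0$ and $j=2$ vanish. The fibres being integral, the row $j=1$ is the constant cosimplicial group $\bZ^\Sigma$. Consequently
$$
H^3_\Sigma(\bP^1)=\Ker\big[H^3_\Sigma(W)\to H^3_\Sigma(W^{[1]})\big].
$$
By hypothesis, the boundary of $\alpha$ in $H^3_\Sigma(W)$ thus comes from a unique element $\rho\in H^3_\Sigma(\bP^1)(p)$.

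Over $F^{\sep}$ we have $\Br\bP^1=0$ and $H^3(\bP^1,\Gm)(p)=0$. For the second equality, note that $H^3(\bP^1_{F^{\sep}},\mu_p)$ is the cokernel of the map $H^1(\Omega^1_{\rm closed})\to H^1(\Omega^1)$ given by the identity minus the Cartier operator on absolute differentials. The target is $F^{\sep}\,ds/s$ and $a^p\,ds/s$ maps to $(a^p-a)\,ds/s$, so this cokernel is zero. The Hochschild--Serre spectral sequence now shows that the classes in $H^3(\bP^1_F,\Gm)(p)$ vanishing at $\infty$ are uniquely of the form $\chi\cup[\cO(1)]$, with $\chi\in H^2(G_F,\bZ)(p)=H^1(G_F,\bQ_p/\bZ_p)$.

Up to sign, $\chi\cup[\cO(1)]$ is the image of the boundary $\rho_\chi$ of $(\chi,s)$ at $0$. There is thus exactly one $\chi$ for which $\rho-\rho_\chi$ dies in $H^3(\bP^1,\Gm)$, that is, for which it is the boundary of some $\delta\in\Br(\bP^1\setminus\Sigma)(p)$. This $\delta$ is unique up to $\Br\bP^1=\Br F$, and the condition at $\infty$ determines it.
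\end{proof}

\begin{lemma}\label{l:generic}
Let $T$ be a smooth $K$-variety, let $H\to T$ be a finite morphism, and let $H'\subseteq H$ be the reduced closure of the set of points of the generic fibre that are separable over $K(T)$. For every prime $v$ there is a dense open subset of $T(K_v)$ above which all $K_v^{\sep}$-points of $H$ lie in $H'$.
\end{lemma}

\begin{proof}
We may shrink $T$. So assume that $T$ is affine with \'etale coordinates $x_1,\dots,x_n$, and that all components of $H$ dominate $T$. Let $H_1$ be a reduced component not contained in $H'$. After shrinking again, it maps to a finite \'etale cover $T_1$ of $T$ which carries a function $f$ that is a $p$-th power on $H_1$ but not in $K(T_1)$. Then the absolute differential $df=f_0\,dt+\sum f_i\,dx_i$ is nonzero.

Let a prime denote the derivation $d/dt$ of $K_v^{\sep}$. At a $K_v^{\sep}$-point of $H_1$ above $b\in T(K_v)$, the value of $f$ is a $p$-th power, so $f_0+\sum f_i\,x_i(b)'=0$ there. Taking the norm from $T_1$ to $T$ gives a nonzero function $\Phi$ on $T\times\bA^n$ such that $\Phi(b,x(b)')=0$. This is a closed condition on $b$. It holds on no nonempty open set. Indeed, for $x=x_0+y^p+tz^p$ we have $x'=x_0'+z^p$, and these pairs $(x,x')$ are Zariski dense in $\bA^{2n}$ as $y$ and $z$ range over any neighbourhood of $0$ in $K_v^n$.
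\end{proof}

We call a finite gerbe connected, solvable, and so on, if its automorphism groups are. For a finite connected gerbe $\sZ$ over a field $F$ of characteristic $p$, put $\Lambda(\sZ)=\Pic\sZ_{F^{\sep}}$. This is the group of characters of $\Aut(z)$, for any $z\in\sZ(F^{\sep})$, and it is a finite $p$-group. More generally, the relative Picard functor of a finite flat gerbe over a scheme is locally of the form $\underline{\Hom}(M,\Gm)$, so it is a finite group scheme over the base. Write $\Br_1\sZ=\Ker[H^2(\sZ,\Gm)\to H^2(\sZ_{F^{\sep}},\Gm)]$. Since ${\rm cd}_p\,G_F\leq1$, the group $H^3(G_F,F^{\sep*})$ has no $p$-torsion, and the Hochschild--Serre spectral sequence yields an exact sequence
\begin{equation}\label{hs}
\Br F\to\Br_1\sZ\to H^1(G_F,\Lambda(\sZ))\to0.
\end{equation}

For a finite set $S$ of primes, $\Sha^i_S$ denotes the group of Galois cohomology classes which vanish at all $v\notin S$. By Chebotarev's theorem, $\Sha^1_S$ of a finite module consists of classes inflated from the Galois group of its splitting field. The next proposition deals with the fibres of our fibration. It is here that the theorem of \cite{GT} is used.

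\begin{proposition}\label{p:solv}
Let $\sZ$ be a finite connected solvable gerbe over $K$.
\begin{enumerate}
\item[(i)] If $\Lambda(\sZ)=0$, then $\sZ(K)\neq\emptyset$.
\item[(ii)] Let $S$ be a nonempty finite set of primes and let $(z_v)\in\prod_{{\rm all}\ v}\sZ(K_v)$. Assume that $\sum_v\inv_v\alpha(z_v)=0$ for every $\alpha\in\Br_1\sZ$ whose image lies in $\Sha^1_S(\Lambda(\sZ))$. Then $(z_v)_{v\in S}$ lies in the closure of $\sZ(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sum in (ii) is finite by (LW), because $\alpha$ is constant over $K_v$ for $v\notin S$. We prove both assertions by induction on the order of the inertia group $I\to\sZ$.

Suppose first that $\sZ$ is banded by a group $M$ of multiplicative type. Then (i) is trivial. For (ii), embed $M$ in a quasi-trivial torus $P$ and put $T=P/M$. The class of $\sZ$ is locally trivial and $\Sha^2(K,P)=0$, so $\sZ=[E/P]$ for a $T$-torsor $E$. Each $z_v$ lifts to $E(K_v)$. Modulo constants and up to sign, the pull-back $\Br_1\sZ\to\Br_1E$ is the connecting map $H^1(G_K,\Lambda(\sZ))\to H^2(G_K,\widehat T)$ of the sequence of character groups
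$$
0\to\widehat T\to\widehat P\to\Lambda(\sZ)\to0.
$$
As $\widehat P$ is a permutation lattice, this map identifies $\Sha^1_S(\Lambda(\sZ))$ with $\Sha^2_S(\widehat T)$. Now a family of local points of a torsor under a torus which is orthogonal to $\Sha^2_S(\widehat T)$ can be approximated at $S$ by a rational point; see \cite{San}, \S8, and, for function fields, \cite{Don1}, \S\S3--4. This proves (ii).

Suppose now that $I$ is not of multiplicative type. We use the following facts on finite connected group schemes (\cite{DG}, IV, \S\S1 and 3). Normal subgroups of multiplicative type are central. An extension of groups of multiplicative type is of multiplicative type. A group is of multiplicative type if its Frobenius kernel is. Choose a closed subgroup $N\subseteq I$ over $\sZ$ which is minimal among those not of multiplicative type; subgroups of $I$ over $\sZ$ are automatically normal. Then $N$ has height one. Moreover,
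\begin{equation}\label{nochar}
\text{every character $N\to\Gm$ over $\sZ_{K^{\sep}}$ is trivial.}
\end{equation}
Otherwise the common kernel of these characters, which descends to $\sZ$, would be of multiplicative type by minimality, and so would $N$.

Assume that $N=I$. Let $Z\subset I$ be a maximal proper subgroup containing the derived group. It is of multiplicative type, hence central. The quotient $I/Z$ comes from a simple commutative connected $K$-group scheme not of multiplicative type, so it is $\alpha_p$. The centre of the Lie algebra of $I$ thus has codimension at most one, and so $I$ is commutative. Hence $\sZ$ is banded by a commutative $M$, and $M^*(K^{\sep})=0$ by \eqref{nochar}. By part (a) of the theorem, $H^1(K,M^*)\to H^1(K_v,M^*)$ is injective for every $v$. Local and global duality \cite{GA,CesPT} give $H^2(K_v,M)=0$ and $\Sha^2(K,M)=0$, so that $\sZ\simeq BM$. By the Poitou--Tate sequence, a continuous character of $\prod_{v\in S}H^1(K_v,M)$ which kills $H^1(K,M)$ comes from a class in $H^1(K,M^*)$ vanishing outside $S$. That class is zero. This proves (i) and (ii) in this case.

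Assume that $N\neq I$, and write $\sZ=[V/\GL_n]$. Apply Lemma \ref{l:generic} to $H=\underline{\Hom}(N_V,\Gm)\to V$. The scheme $H'$ is geometrically reduced and is stable under $\GL_n(K^{\sep})$, hence under $\GL_n$. By homogeneity it is \'etale over $V$, and it descends to a finite \'etale cover of $\sZ$. As $\sZ$ is connected, this cover is a disjoint union of sections over $K^{\sep}$. By \eqref{nochar}, $H'$ is the zero section. Thus $N_z$ has no non-trivial character over $K_v^{\sep}$, for all $z$ in a dense open subset $\Omega_v$ of $\sZ(K_v)$.

Let $\sZ\to\sZ'$ be the quotient gerbe with inertia $I/N$ (\cite{AOV}, Theorem A.1). This morphism is smooth. If $y\in\sZ'(K)$ lies in the image of $\Omega_v$ for one $v$, then the fibre $\sZ_y$ satisfies $\Lambda(\sZ_y)=0$. By induction, $\sZ_y(K)$ is then nonempty and dense in $\prod_v\sZ_y(K_v)$. In case (i) we have $\Lambda(\sZ')=0$, and induction provides such a $y$ once we choose $v$ with $\sZ(K_v)\neq\emptyset$. In case (ii), move one $z_v$, with $v\in S$, into $\Omega_v$. Induction gives $y\in\sZ'(K)$ close to the images of the $z_v$ for $v\in S$. By smoothness, $\sZ_y$ has local points close to these $z_v$, and we approximate them by a $K$-point of $\sZ_y$.
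\end{proof}

Next we describe gerbes of height one by means of connections. This is a form of the purely inseparable descent of Jacobson and Cartier. Put $\theta=t^{1/p}$, so that $L=K(\theta)$, and let $\partial=d/d\theta$. Let
$$
\fd=\mathfrak{gl}_n(L)\oplus L\partial\subset\End_K(L^n).
$$
An {\it algebroid} over a $K$-scheme $T$ is an $\cO_{T_L}$-submodule $\fn$ of $\fd\otimes_K\cO_T$ which is locally a direct summand, is closed under commutators and $p$-th powers, and projects onto $\cO_{T_L}\partial$. We write $\fn_0$ for the kernel of this projection. A {\it connection} is a section $D$ of $\fn$ that projects to $\partial$. Its $p$-curvature $D^p$ lies in $\fn_0$, and $D$ is {\it flat} if $D^p=0$. Let $Y(\fn)\to T$ be the scheme of flat connections.

We identify $\fd$ with the space of right-invariant $K$-derivations of $\cO(\GL_{n,L})$. Here $f\partial+a$ acts as $f\partial$ on $L$ and sends the universal matrix $g$ to $-ag$. Let $V(\fn)\to T$ be the spectrum of the algebra of functions on $\GL_n\times T_L$ killed by $\fn$, and put $\sG(\fn)=[V(\fn)/\GL_n]$. These constructions are functorial for inclusions of algebroids.

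\begin{lemma}\label{l:algebroid}
Let $\fn$ be an algebroid over $T$.
\begin{enumerate}
\item[(i)] The morphism $Y(\fn)\to T$ is smooth, and its geometric fibres are affine spaces.
\item[(ii)] The stack $\sG(\fn)$ is a finite flat gerbe of height $\leq1$ over $T$, whose formation commutes with base change. A point $g\in\GL_n(T_L)$ maps into $V(\fn)(T)\subseteq V(\fn)(T_L)$ if and only if $g\partial g^{-1}\in\fn$.
\item[(iii)] A flat connection $D$ determines a section of $\sG(\fn)$. Its automorphism group has Lie algebra $\fh=\Ker(\ad D\,|\,\fn_0)$, and $\fh\otimes_KL=\fn_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a faithfully flat base change we have $\cO_{T_L}=\cO_T[\epsilon]/(\epsilon^p)$, with $\partial\epsilon=1$. If $x\in\epsilon^j\fn_0$ commutes with a connection and $0<j<p$, then $x\in\epsilon^{j+1}\fn_0$. Hence $D$ is flat as soon as $D^p\in\epsilon\fn_0$. For $a\in\fn_0$, Jacobson's formula gives
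$$
(D+\epsilon^{p-1}a)^p\equiv D^p+(\ad D)^{p-1}(\epsilon^{p-1}a)\equiv D^p-a\pmod{\epsilon\fn_0}.
$$
Thus $Y(\fn)$ maps isomorphically onto the affine bundle of connections modulo $\epsilon^{p-1}\fn_0$.

(ii), (iii) If $D$ is flat, then $\theta$ and $D$ satisfy the defining relations of the matrix algebra $\End_{\cO_T}(\cO_{T_L})$. So $\cO_{T_L}^n=(\Ker D)\otimes_KL$, and likewise $\fn_0=\fh\otimes_KL$. In particular, the matrices $g$ with $D=g\partial g^{-1}$ form a $\GL_n$-torsor over $T$.

By (i), flat connections exist \'etale-locally. After translating by such a $g$ we may therefore assume that $\fn=(\fh\otimes_KL)\oplus\cO_{T_L}\partial$, where $\fh\subseteq\mathfrak{gl}_n(\cO_T)$ is the Lie algebra of a finite flat subgroup $H\subseteq\GL_{n,T}$ of height $\leq1$. Taking invariants first under $\partial$ and then under $\fh$, we find that $V(\fn)=H\backslash\GL_{n,T}$. A point $g\in\GL_n(T_L)$ maps into $V(\fn)(T)$ exactly when the tangent vector $\partial(g)$ is tangent to the $H$-orbit, that is, when $\partial(g)g^{-1}\in\fh\otimes_KL$. This proves (ii). It follows that the torsor attached to $D$ maps equivariantly to $V(\fn)$, which gives (iii).
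\end{proof}

From now until the end of the proof of (b), $\sX$ satisfies (H). The inertia group of $\sX_{K^{\sep}}$ has a smallest subgroup with quotient of height $\leq1$. This subgroup is solvable and descends to $\sX$. Let $\sX\to\sY$ be the corresponding quotient gerbe, and write $\sY=[V/\GL_n]$.

\begin{lemma}\label{l:present}
There is an algebroid $\fe$ over $K$ with $V=V(\fe)$. Put $Y=Y(\fe)$ and $X'=X\times_{\sY}Y$. Then $X^\flat\to X$ factors through $X'$.
\end{lemma}

\begin{proof}
The stabilizers of $V$ lie in the Frobenius kernel of $\GL_n$. The quotient of $V$ by that kernel is thus a torsor under $\GL_n^{(p)}$, and is trivial. This gives inclusions $\cO(V)^p\subseteq\cO(\GL_n^{(p)})\subseteq\cO(V)$. Extracting $p$-th roots, we obtain an equivariant morphism $\GL_{n,L}\to V$ with $\cO(\GL_{n,L})^p\subseteq\cO(V)$. The derivations of $L(\GL_n)$ over $K(V)$ form a subspace of $\fd\otimes_LL(\GL_n)$. It is stable under right translations, so it is spanned by a subspace $\fe\subseteq\fd$, which is closed under commutators and $p$-th powers. By Jacobson's correspondence, its field of constants is $K(V)$. Since $\theta\notin K(V)$, the space $\fe$ is an algebroid, and $V=V(\fe)$ because $V$ is normal.

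Let $P\in X(R^\flat)$. Locally on $R$, lift its image in $\sY$ to a point $Q\colon\cO(V)\to R^\flat$. The rule $f\mapsto Q(f^p)$ defines a point $g\in\GL_n(R\otimes_KL)$. Its image in $V$ is the $R$-point obtained from $Q$ by the $p$-th power map $R^\flat\to R$. By Lemma \ref{l:algebroid}, $D=g\partial g^{-1}$ lies in $Y(R)$, and $g$ identifies the image of $D$ in $\sY(R)$ with that of $P$. Replacing $Q$ by $Qh$ multiplies $g$ on the right by the matrix $(h_{ij}^p)\in\GL_n(R)$. This changes neither $D$ nor the identification, and we obtain the required morphism $X^\flat\to X'$.
\end{proof}

The morphism $X'\to Y$ is a base change of $X\to\sY$, so it is smooth and surjective with geometrically integral fibres. For an algebroid $\fn\subseteq\fe\otimes\cO_T$, set
$$
\sZ(\fn)=\sX\times_{\sY}\sG(\fn),\qquad W(\fn)=X'\times_YY(\fn).
$$
There is a natural $T$-morphism $W(\fn)\to\sZ(\fn)$. By Lemma \ref{l:algebroid}(i), $W(\fn)\to T$ is smooth and surjective with geometrically integral fibres.

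Let $\fg=\fe_0$, a restricted Lie algebra over $L$. Let $r$ be the least multiplicity of the eigenvalue $0$ of $\ad x$ on $\fg$, for $x\in\fg$. For a $K$-algebra $R$, call $x\in\fg\otimes_KR$ {\it regular} if the coefficient of degree $r$ in the characteristic polynomial of $\ad x$ is a unit of $R\otimes_KL$. The operator $\ad x$ on $\fe\otimes_KR$ is $R\otimes_KL$-linear, with image in $\fg\otimes_KR$. For regular $x$, let $\fn(x)$ be its Fitting null component. This is a direct summand, with complement inside $\fg\otimes_KR$, and it is the centralizer of $x^{p^j}$ for large $j$. Hence it is an algebroid. If $R$ is a field separable over $K$, then $\fc(x)=\fn(x)_0$ is a Cartan subalgebra of $\fg\otimes_KR$, and in particular it is nilpotent (\cite{Jac}, Chapter III, Theorem 1).

The connections in $\fe$ form an affine space over $K$. Let $\cD$ be the open subset where $D^p$ is regular. If $A\in\fg$ is regular and $D$ is a connection, then $(sD+A)^p$ is regular at $s=0$, hence for almost all $s\in K$. So $\cD$ is nonempty. Over $\cD$ we have the algebroid $\fn_D=\fn(D^p)$, and we denote by $\sZ\to\cD$ and $W_{\cD}\to\cD$ the associated gerbe and variety. The fibres of $\sZ$ are the {\it Cartan subgerbes} of $\sX$. By Lemma \ref{l:algebroid}(iii), those above points with values in separable extensions of $K$ are solvable. Since $D$ commutes with $D^p$, we have the basic relation
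\begin{equation}\label{key}
D\in\fn_D.
\end{equation}

The next lemma is modelled on the rationality of the variety of Cartan subalgebras (\cite{SGA3}, Expos\'e XIV, \S6).

\begin{lemma}\label{l:rational}
The variety $W_{\cD}$ is birational over $X'$ to $X'\times\bP^j$ for some $j$.
\end{lemma}

\begin{proof}
A point of $W_{\cD}$ consists of a point of $X'$, with underlying flat connection $D_1$, and a connection $D\in\cD$ such that $D_1\in\fn_D$. Let $\fh$ be the vector bundle on $X'$ formed by the elements of $\fg$ commuting with $D_1$. By Lemma \ref{l:algebroid}(iii), every connection is uniquely of the form
$$
D=D_1+a_0+\theta a_1+\dots+\theta^{p-1}a_{p-1},\qquad a_i\in\fh.
$$
Let $W^*$ be the locus where $a_0$ is regular and all $a_i$ lie in $\fc(a_0)$. It is a vector bundle over a dense open subset of $\fh$. The condition $D\in\cD$ holds on a nonempty open subset of $W^*$, because $(D_1+a_0)^p=a_0^p$.

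Both $W^*$ and $W_{\cD}$ are smooth varieties. It therefore suffices to show that they have the same $K^{\sep}$-points where $a_0$ and $D^p$ are regular. If $D_1\in\fn_D$, then $D-D_1\in\fc(D^p)$ by \eqref{key}. As $\fc(D^p)$ is stable under $\theta$ and $\ad D_1$, it contains every $a_i$. As it is nilpotent, it lies in $\fc(a_0)$. Conversely, if all $a_i$ lie in $\fc(a_0)$, then $D_1$ and $D$ lie in $\fn(a_0)$. Hence $D^p\in\fc(a_0)$, so that $\ad D^p$ is nilpotent on $\fn(a_0)$, and $D_1\in\fn_D$.
\end{proof}

We can now construct the objects in part (b). Let $\sZ_\eta$ be the generic fibre of $\sZ\to\cD$. Set $\Lambda=\Lambda(\sZ_\eta)$, and let $\Gamma$ be the image of $G_{K(\cD)}$ in $\Aut(\Lambda)$. Since $\Br K(\cD)$ is $p$-divisible, \eqref{hs} provides a homomorphism
$$
H^1(\Gamma,\Lambda)\to(\Br_1\sZ_\eta)(p),\qquad c\mapsto\alpha_c,
$$
which lifts the inflation map.

Choose a dense open subset $U\subseteq\cD$ over which all of this spreads out. Thus the splitting field of $\Lambda$ defines a $\Gamma$-torsor over $U$, the module $\Lambda$ defines a finite \'etale subgroup of the relative Picard scheme, and the $\alpha_c$ are defined on $\sZ_U$. A point $b\in U(F)$ gives a homomorphism $\rho_b\colon G_F\to\Gamma$, up to conjugacy. For $F=K_v$ it is locally constant in $b$. We take $U$ so small that the restriction of $\alpha_c$ to $\sZ_b$ lies in $\Br_1\sZ_b$ and maps under \eqref{hs} to the image of $c(b)=\rho_b^*c\in H^1(G_F,\Lambda)$.

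Let $B'\subseteq H^1(\Gamma,\Lambda)$ be the subgroup of classes $c$ such that, for almost all $v$, we have $c(b)=0$ for every $b\in U(K_v)$ in the image of $W_{\cD}(K_v)$. By Hilbert's irreducibility theorem, there is $D_\infty\in U(K)$ with $\rho_{D_\infty}$ surjective. Let $W_\infty$ be the fibre of $W_{\cD}$ above it. It has $K_v$-points for almost all $v$, so Chebotarev's theorem gives $B'\subseteq\Sha^1_{\rm cyc}(\Gamma,\Lambda)$.

Regard $\fg$ as an affine space over $K$, and let $\cH\subseteq\fg$ be a dense open set of regular elements, which we shrink as needed. Consider the lines
$$
b(A,s)=D_\infty+s^{-1}A,\qquad A\in\cH,\quad s\in\bP^1\setminus\{0\}.
$$

\begin{lemma}\label{l:extend}
After shrinking $\cH$, the algebroid $\fn_{b(A,s)}$ on $b^{-1}(\cD)$ extends to an algebroid $\fn\subseteq\fe\otimes\cO$ on $\cH\times\bP^1$.
\end{lemma}

\begin{proof}
It suffices to extend it to $\bP^1_F$, where $F=K(\cH)$. Since $F\otimes_KL$ is a field, $\bP^1_{F\otimes_KL}$ is a regular curve. So the saturation $\fn$ of the generic fibre in $\fe\otimes\cO$ is locally a direct summand. It is closed under commutators and $p$-th powers, because its generic fibre is. Where $s\neq0$ it contains the connection $b(A,s)$, by \eqref{key}. Near $s=0$ it equals the algebroid $\fn((sD_\infty+A)^p)$. In both cases it projects onto the multiples of $\partial$.
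\end{proof}

Put $W=W(\fn)\to\cH\times\bP^1$, and let $W_0$ be the part above $\cH\times\bA^1$. The fibre of $W$ at $(A,\infty)$ is $W_\infty$, for every $A$. The variety $W$ is birational to $W_{\cD}\times\bP^1$. By Lemma \ref{l:rational}, it is therefore birational over $X'$ to the product of $X'$ and a projective space.

Let $c\in B'$, and pull $\alpha_c$ back to the part of $W$ above $b^{-1}(U)$. By \eqref{hs}, for almost all $v$ it is constant on the $K_v$-points of each fibre. Thus ${\rm pr}_1^*\alpha_c-{\rm pr}_2^*\alpha_c$ vanishes almost everywhere, and by Lemma \ref{l:harari} it extends to $W\times_{\cH\times\bP^1}W$. Lemma \ref{l:vertical}, applied over $K(\cH)$, now yields $\chi_c$ and $\delta_c$. They are additive in $c$, by uniqueness. After shrinking $\cH$, the characters $\chi_c$ are unramified on $\cH$, and the $\delta_c$ are defined on an open neighbourhood $\Omega\subseteq b^{-1}(U)$ of $\cH\times\{\infty\}$ and vanish on $\cH\times\{\infty\}$. Moreover, the class
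\begin{equation}\label{beta}
\beta_c=\alpha_c-\delta_c-(\chi_c,s),
\end{equation}
defined above $\Omega_0=\Omega\cap(\cH\times\bA^1)$, extends to $W_0$. We set
$$
B=\{c\in B'\colon\beta_c\text{ vanishes almost everywhere on }W_0\}.
$$
For $c\in B$, Lemma \ref{l:harari} shows that $\beta_c$ comes from a class on $X'$ which vanishes almost everywhere. We pull it back to $X^\flat$ by Lemma \ref{l:present}, and keep the notation $\beta_c$.

\begin{proof}[Proof of part {\rm(b)}]
The group $\GL_m^\flat$ is an open subset of an affine space and acts on $X^\flat$. By Lemma \ref{l:harari}, the pull-back of $\beta_c$ along the action map $X^\flat\times\GL_m^\flat\to X^\flat$ comes from the first factor. So the evaluation of $\beta_c$ factors through $\sX(K_v)$. The set displayed in (b) is closed, and it contains $\sX(K)$ by the reciprocity law.

Conversely, let $(x_v)$ belong to this set. Let $S$ be a nonempty finite set of primes, so large that for $v\notin S$ the following hold: the $\beta_c$ with $c\in B$ vanish on $X'(K_v)$, and $W_\infty$ has a $K_v$-point at which all $\alpha_c$ vanish. We have to approximate $(x_v)_{v\in S}$. Lift each $x_v$ to $X^\flat(K_v)$ and map it to $X'(K_v)$. After a small perturbation, the points with $v\in S$ lift to points $w_v\in W(K_v)$ above $\Omega_0$.

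We now choose finitely many auxiliary primes outside $S$, and a point $w_v\in W(K_v)$ above $\Omega_0$ for each, so that the images $b_v\in U(K_v)$ satisfy three conditions.
\begin{enumerate}
\item[(1)] For each $c\in H^1(\Gamma,\Lambda)\setminus B'$, some $c(b_v)$ is nonzero.
\item[(2)] Each conjugacy class of $\Gamma$ meets the image of some $\rho_{b_v}$.
\item[(3)] Some $b_v$ lies in the dense open set given by Lemma \ref{l:generic} for the relative Picard scheme of $\sZ_U\to U$.
\end{enumerate}
These are open conditions. The first can be met by the definition of $B'$, the second by taking $b_v$ near $D_\infty$, and the third because $W_{\cD}\to\cD$ is smooth.

Next comes the argument of Harari's formal lemma. Each $w\in W_0(K_v)$ defines a character $c\mapsto\inv_v\beta_c(w)$ of $B'$. The characters which occur for infinitely many $v$ have common kernel $B$. Hence every character of $B'$ trivial on $B$ is a sum of such characters, realized at distinct new primes. The sum of the characters of the points chosen so far is trivial on $B$. By adding further primes and points above $\Omega_0$, we obtain a finite set $S_1$ with
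\begin{equation}\label{sum}
\sum_{v\in S_1}\inv_v\beta_c(w_v)=0\qquad\text{for all }c\in B'.
\end{equation}

By weak approximation on $\cH$ and the smoothness of $W\to\cH\times\bP^1$, we may move the $w_v$ slightly so that they lie above points $(A,s_v)$, with a single $A\in\cH(K)$. We restrict $W$ to the line $\{A\}\times\bP^1$. By (LW) there is a finite set $S_2\supseteq S_1$ such that, for $v\notin S_2$ and $s\in\cO_v$, the fibre at $s$ has a $K_v$-point where all $\beta_c$, $c\in B'$, vanish.

For any $v\notin S$, the same holds for all sufficiently large $s\in K_v$ at which the symbols $(\chi_c(A),s)$ vanish. To see this, deform a point of $W_\infty(K_v)$ at which the $\alpha_c$ vanish, and use \eqref{beta} together with $\delta_c(A,\infty)=0$. For each $v\in S_2\setminus S_1$, choose such an $s_v$. Choose also a prime $v_0\notin S_2$ at which all the characters $\chi_c(A)$ are trivial.

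By strong approximation, there are infinitely many $s\in K$ which are close to $s_v$ for $v\in S_2$ and integral outside $S_2\cup\{v_0\}$. Since $K$ is discrete in its ad\`eles, we may take $s$ as large as we wish at $v_0$. Then $(A,s)\in\Omega_0(K)$. The fibre of $W$ at this point has a local point $w_v'$ at every prime, such that $w_v'$ is close to $w_v$ for $v\in S_1$ and all $\beta_c$ vanish at $w_v'$ for $v\notin S_1$. By \eqref{beta}, \eqref{sum} and the reciprocity law,
$$
\sum_{{\rm all}\ v}\inv_v\alpha_c(w_v')=0\qquad\text{for all }c\in B'.
$$

Put $b=b(A,s)$. By (3) we have $\Lambda(\sZ_b)=\Lambda$. By (2), $\rho_b$ is surjective, so that $\Sha^1_S(\Lambda(\sZ_b))\subseteq H^1(\Gamma,\Lambda)$. By (1), this subgroup lies in $B'$. Proposition \ref{p:solv}(ii) therefore applies to $\sZ_b$ and the images of the $w_v'$. It gives a $K$-point of $\sZ_b$ whose image in $\sX$ is close to $x_v$ for all $v\in S$.
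\end{proof}

For part (c) we first work over $k(t)$. There the obstructions can be killed by pulling back along a self-map of the line.

\begin{lemma}\label{l:pullback}
Let $S$ and $\Sigma$ be disjoint finite sets of closed points of $\bP^1_k$, with $0\in S$ and $\infty\notin S$, and let $e$ be a power of $p$. There exists $\psi\in k(t)$, arbitrarily close to $t$ at the primes of $S$, such that $e$ divides both the degree of $\psi$ and the degree of every closed point of $\psi^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Let $k_1/k$ be a finite extension, of degree divisible by $e$, which contains the residue fields of $S$. By weak approximation, choose $\phi\in k(t)$ close to $t$ at $S$ and vanishing at all other points of $\bP^1(k_1)$. The geometric points of $\phi^{-1}(\Sigma)$ then lie in $k_3\setminus k_1$, for some finite extension $k_3/k_1$. Let $k_2/k_1$ be its largest subextension of $p$-power degree. Put $Q=|k_2|$ and $d=[k_3:k_2]$; we may assume that $d>1$. The additive polynomial
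$$
\tau(t)=d^{-1}\big(t+t^Q+\dots+t^{Q^{d-1}}\big)
$$
is separable, and its degree is divisible by $e$. It is the identity on $k_2$, maps $k_3$ onto $k_2$, and has all its roots in $k_3$.

Let $x\in\bar k$ be such that $y=\tau(x)$ lies in $\phi^{-1}(\Sigma)$. If $y\in k_2$, then $p$ divides $[k_1(y):k_1]$. If $y\notin k_2$, then $x^{|k_3|}-x$ is a nonzero root of $\tau$, so $[k_3(x):k_3]=p$. In either case $e$ divides $[k(x):k]$.

For $v\in S$, Hensel's lemma gives $t_v\in k(t)_v$ with $\tau(t_v)=t$. Choose $\phi_1\in k(t)$ close to all the $t_v$, and put $\psi=\phi\circ\tau\circ\phi_1$.
\end{proof}

\begin{proof}[Proof of part {\rm(c)}]
Injectivity follows from (a), since a finite connected group scheme has only one $K^{\sep}$-point. We take $X=M\backslash\GL_m$, which is defined over $k$.

Suppose first that $K=k(t)$. Let $S$ be a finite set of primes with $0\in S$ and $\infty\notin S$, and let $\Omega_v\subseteq H^1(K_v,M)$, for $v\in S$, be nonempty open sets. We show by induction on the height of $M$ that some global class lies in all the $\Omega_v$. Let $N$ be the Frobenius kernel of $M$. By induction, there is $y\in H^1(K,M/N)$ lying in the image of every $\Omega_v$. The fibre of $BM\to B(M/N)$ at $y$ is a gerbe of height $\leq1$. Apply Lemmas \ref{l:present} and \ref{l:rational} to it. Weak approximation on $\cD$ then gives a Cartan subgerbe $\sZ_D$, with $D\in\cD(K)$, having points $z_v\in\sZ_D(K_v)$ that map into $\Omega_v$ for $v\in S$.

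Let $\Gamma_D$ be the image of $G_K$ in $\Aut(\Lambda(\sZ_D))$. Lift each class of $H^1(\Gamma_D,\Lambda(\sZ_D))$ to an element $\alpha\in(\Br_1\sZ_D)(p)$. Let $\Sigma$ be the finite set of primes at which $\sZ_D$ has no local point. For $v\notin S\cup\Sigma$, choose $z_v\in\sZ_D(K_v)$ so that the $\alpha(z_v)$ vanish for almost all $v$. Enlarge $S$ by finite primes outside $\Sigma$ whose Frobenius elements meet every conjugacy class of $\Gamma_D$.

For $v\in\Sigma$, we claim that $\sZ_D$ has a point $z_v$ over an unramified extension $K_v'/K_v$ of $p$-power degree. By the formulas of Jacobson and Hochschild, the $L$-span of $D,D^p,D^{p^2},\dots$ is an algebroid inside $\fn_D$. The corresponding subgerbe is banded by a commutative group scheme $J$. Along the unramified $\bZ_p$-extension of $K_v$, the restriction maps on $H^2(\,\cdot\,,J)$ are dual to the norm maps on the points of $J^*$. These finite $p$-groups of points stabilize, so the norm down to $K_v$ is eventually zero. This proves the claim.

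Choose $\psi$ as in Lemma \ref{l:pullback}, with $e$ large, and let $K_1=k(t)$ be the extension of $K$ defined by $t\mapsto\psi$. Above each $v\in S$ lies the prime $v$ of $K_1$, with the same completion. So $K_1/K$ is separable and $G_{K_1}$ maps onto $\Gamma_D$. The completions of $K_1$ above $v\in\Sigma$ contain $K_v'$, and their degrees over $K_v'$ kill all the $\alpha$. Pull the $z_v$ back to all the primes of $K_1$. For each $\alpha$, the invariants above $v\in\Sigma$ vanish, and those above $v\notin\Sigma$ add up to $\deg\psi\cdot\inv_v\alpha(z_v)=0$. By Proposition \ref{p:solv}(ii), there is a point of $\sZ_D(K_1)$ close to the pulled-back points at $S$. Since $M$ is defined over $k$, it gives a class in $H^1(k(t),M)$. At $v\in S$ this class is close to the transform of the image of $z_v$ under the automorphism $t\mapsto\psi$ of $K_v$. It therefore lies in $\Omega_v$ if $\psi$ is close enough to $t$. This completes the induction.

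Now let $K$ be arbitrary. Let $P_v\in X(K_v)$, and let $S_0$ be any finite set of primes different from $v$. Choose a prime $w\neq0,\infty$ of $k(t)$ with the same degree as $v$, and a continuous $k$-isomorphism $\iota\colon k(t)_w\to K_v$. By the case just treated and weak approximation for $\GL_m$, there is $P(t)\in X(k(t))$ which is close to $\iota^{-1}(P_v)$ at $w$ and takes the value $1\in X(k)$ at $t=0$. Choose $f\in K$ close to $\iota(t)$ at $v$ and close to $0$ at $S_0$. Then $P(f)\in X(K)$ is close to $P_v$ at $v$ and close to $1$ at $S_0$. In particular, $H^1(K,M)$ is dense in $H^1(K_v,M)$.

Finally, assume (H), and let $S_0$ contain all primes other than $v$ at which some $\beta_c$, $c\in B$, is not identically zero. The reciprocity law, applied to $P(f)$ and to $1$, gives $\inv_v\beta_c(P_v)=\inv_v\beta_c(1)$. As $v$ and $P_v$ are arbitrary, the condition in (b) holds for every family $(x_v)$.
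\end{proof}

\section{Applications}

The first application is an analogue of the Grunwald--Wang theorem.

\begin{proposition}
Let $M$ be a finite $K$-group scheme such that $BM$ satisfies {\rm(H)}, for instance any $K$-group scheme of height one. Then the closure of the image of \eqref{loc} is open. Moreover, there is a finite set $S_0$ of primes such that
$$
H^1(K,M)\to\prod_{v\notin S_0}H^1(K_v,M)
$$
is injective with dense image.
\end{proposition}

\begin{proof}
Injectivity follows from (a). Let $S_0$ be the set of primes at which some $\beta_c$ is not identically zero. The condition in (b) is locally constant and involves only $S_0$. It holds whenever $x_v$ is trivial for all $v\in S_0$.
\end{proof}

In \cite{GT}, \S3, the Hasse principle is deduced from the cyclicity of a Galois group. The same idea applies to $\Gamma$. The {\it toral rank} of a restricted Lie algebra is the largest dimension of a torus in it over an algebraically closed field. We use the same term for group schemes and gerbes of height one.

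\begin{proposition}\label{p:rank}
Let $\sX$ satisfy {\rm(H)}, and assume that the Sylow $p$-subgroups of $\Gamma$ are cyclic. If $\sX(K_v)\neq\emptyset$ for all $v$, then $\sX(K)$ is nonempty and dense in $\prod_{{\rm all}\ v}\sX(K_v)$. The assumption on $\Gamma$ holds if $\sX$ has height one and toral rank at most $2$.
\end{proposition}

\begin{proof}
Since $\Lambda$ is a $p$-group, restriction to a Sylow $p$-subgroup is injective on $H^1(\Gamma,\Lambda)$. So $B=0$, and the first assertion follows from (b).

If $\sX$ has height one, then $\Lambda\simeq\bF_p^{\,d}$ for some $d$. The geometric automorphism group of $\sZ_\eta$ then maps onto $\mu_p^d$, and its Lie algebra maps onto a torus of dimension $d$. A surjection of restricted Lie algebras takes maximal tori onto maximal tori (\cite{SF}, \S2.4). Hence $d$ is at most the toral rank. For $d\leq2$, the Sylow $p$-subgroups of $\GL_d(\bF_p)$ have order at most $p$.
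\end{proof}

This covers, for example, all forms of the Witt algebras $W(1)$ and $W(2)$.

\begin{corollary}
Let $1\to M\to E\to Q\to1$ be an exact sequence of affine $K$-group schemes of finite type, where $M$ has height one and toral rank at most $2$. A class in $H^1(K,Q)$ lifts to $H^1(K,E)$ if and only if it lifts to $H^1(K_v,E)$ for every $v$.
\end{corollary}

\begin{proof}
The lifts of a given $Q$-torsor form a gerbe whose geometric automorphism groups are isomorphic to $M$. Apply Proposition \ref{p:rank}.
\end{proof}

\begin{remark}
The theorem also gives information on disconnected groups. Let $M$ be a finite $K$-group scheme such that $BM^0$ satisfies (H), and let $\pi=M/M^0$. A class $y\in H^1(G_K,\pi(K^{\sep}))$ becomes trivial over $K^{\sep}$, so the gerbe of its lifts to $M$ satisfies (H). Thus (b) decides whether $y$ lifts to $H^1(K,M)$, and which local lifts can be approximated by global ones.
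\end{remark}

\section{Concluding remarks}

The statement one would most like is (b) for every finite connected gerbe. We have neither proved nor disproved it. For groups of arbitrary height, our only new result is the first assertion of (c). A gerbe of larger height is a tower of gerbes of height one, but a rational point of one stage may fail to lift locally to the next, at the primes where it is not integral. For a solvable kernel, Proposition \ref{p:solv} deals with this problem. For a constant group, Lemma \ref{l:pullback} does, but that argument moves the base field and so does not apply to non-constant gerbes.

A second question concerns $B$. In Borovoi's theorem \cite{Bor}, the obstruction depends only on the characters of the stabilizer. Proposition \ref{p:solv} has the same form, whereas the main theorem involves the larger module of characters of a generic Cartan subgerbe. We do not know whether the classes coming from $H^1(G_K,\Lambda(\sX))$ always suffice, nor whether the $\beta_c$ always descend from $X^\flat$ to $X$.

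\end{document}
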